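\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Regularity of the free boundary of Wasserstein barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The support of a Wasserstein barycenter is the unknown domain in an obstacle problem for a system of Monge--Amp\`ere equations. We prove that its boundary is as smooth as the data near every point where the density jumps from zero to a positive value and which the transport maps do not glue to another point. Pairs of such jump points glued by one map are also treated. For measures on convex domains with small Wasserstein variance, the whole free boundary is regular, with estimates independent of the number of measures and of the weights.
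\end{abstract}

\maketitle

\section{Introduction}

Let $\Om_1,\dots,\Om_N\subset\R^n$, $n\ge2$, be bounded open sets carrying probability measures $\mu_i=f_i\,dy$. Given weights $\lambda_i>0$ with $\sum\lambda_i=1$, the \emph{Wasserstein barycenter} is the probability measure $\rho$ minimising
\[
\sum_{i=1}^N\lambda_iW_2^2(\rho,\mu_i).
\]
Throughout, $\alpha\in(0,1)$ is fixed, $\p\Om_i\in C^{1,\alpha}$, and $f_i\in C^\alpha(\ol\Om_i)$ is positive. For an integer $m\geq0$, we say that the data are \emph{of order $m$} if $\p\Om_i\in C^{m+1,\alpha}$ and $f_i\in C^{m,\alpha}(\ol\Om_i)$ for all $i$.

Barycenters were introduced by Agueh and Carlier \cite{AC}, who related them to the multi-marginal problem of Gangbo and \'Swi\k{e}ch \cite{GS}. They showed that $\rho$ is unique and has a bounded density, again denoted by $\rho$. Writing $K=\supp\rho$, they also found convex functions $u_i$ such that
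\begin{equation}\label{obst}
(Du_i)_\#\rho=\mu_i,\qquad \sum_{i=1}^N\lambda_iu_i\le\frac{|x|^2}2\ \text{ in }\R^n,\ \text{ with equality on }K.
\end{equation}
The first condition is a weak form of $f_i(Du_i)\det D^2u_i=\rho$. Thus \eqref{obst} is an obstacle problem for a system of Monge--Amp\`ere equations, and $\p K$ is its \emph{free boundary}. The optimal maps $T_i=Du_i$ are defined and continuous on all of $K$.

When $N=2$, the barycenter is an explicit interpolation along one optimal map. For convex domains its regularity therefore follows from the boundary theory of Caffarelli \cite{C96}, Chen, Liu and Wang \cite{CLW}, and Collins and Tong \cite{CT}. For $N\ge3$ there is no such formula. Absolute continuity and integrability of $\rho$ have been studied in many settings \cite{KP,BFR,BP}. On the negative side, $K$ need not be convex when the $\Om_i$ are \cite{SW}, and barycenters of uniform distributions need not be unimodal \cite{ZM}. Carlier, Eichinger and Kroshnin \cite{CEK} point out that very little is known about the regularity of $K$. They obtain smoothness after adding an entropy term, which removes the free boundary. We know of no earlier regularity theorem for $\p K$ when $N\geq 3$, outside explicitly solvable families. The difficulties are that the system has no comparison principle and that $\rho$ has no a priori lower bound.

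We call $x_0\in K$ a \emph{jump point} if there are $\rho_0>0$ and a half-space $H$, with $0\in\p H$, such that
\begin{equation}\label{jump}
\rho(x_0+r\,\cdot)\rightharpoonup\rho_0\chi_H\quad\text{weakly as measures, as }r\to0.
\end{equation}
Two distinct points $x,x'\in K$ are \emph{glued by} $T_i$ if $T_i(x)=T_i(x')$. Our first result needs neither convexity nor any smallness of the data.

\begin{theorem}\label{thm1}
Let the data be of order $m\ge0$, and let $x_0$ be a jump point which is not glued to any other point. Then $T_i(x_0)\in\p\Om_i$ for all $i$, and in a neighbourhood of $x_0$:

\noindent $i)$ $K$ is the closure of a domain with $C^{m+1,\alpha}$ boundary;

\noindent $ii)$ $\rho$ is positive and of class $C^{m,\alpha}$ on $K$, up to $\p K$;

\noindent $iii)$ each $T_i$ is a $C^{m+1,\alpha}$ diffeomorphism from $K$ onto a neighbourhood of $T_i(x_0)$ in $\ol\Om_i$.

\noindent In particular, for smooth data the free boundary is $C^\infty$ near $x_0$.
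\end{theorem}

\begin{remark}
Conversely, $i)$ and $ii)$ imply \eqref{jump}. So, among unglued points of $\p K$, the regular points are exactly the jump points. The exponents cannot be improved, since $\rho=\mu_1$ when all the $\mu_i$ coincide. If $K$ has finite perimeter and $\rho|_K$ is continuous and positive, the theorem applies at every unglued point of the reduced boundary of $K$.
\end{remark}

The second result is global and makes no assumption on the barycenter. Let $\mathcal D_L$ be the class of probability measures $f\,dy$ on convex domains $\Om\subset B_L$ such that $\Om$ contains a ball of radius $1/L$, the unit normal of $\p\Om$ is $\alpha$-H\"older with constant $L$, $L^{-1}\le f\le L$, and $[f]_\alpha\le L$.

\begin{theorem}\label{thm2}
There are $\delta,C>0$, depending only on $n,\alpha,L$, with the following property. Let $N$ and the weights be arbitrary, let $\mu_1,\dots,\mu_N\in\mathcal D_L$, and assume
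\begin{equation}\label{var}
\sum_{i,j}\lambda_i\lambda_jW_2^2(\mu_i,\mu_j)\le\delta.
\end{equation}
Then $K$ is the closure of a $C^{1,\alpha}$ domain, each $T_i:K\to\ol\Om_i$ is a $C^{1,\alpha}$ diffeomorphism, and
\[
\|T_i^{-1}\|_{C^{1,\alpha}(\ol\Om_i)}\le C,\qquad C^{-1}I\le D^2u_i\le CI,\qquad C^{-1}\le\rho\le C\quad\text{on }K.
\]
If the data are of order $m$, then $\p K$ and the $T_i$ are $C^{m+1,\alpha}$, and $\rho\in C^{m,\alpha}(K)$.
\end{theorem}

\begin{remark}
Condition \eqref{var} only concerns an average. It holds for arbitrary $\mu_i\in\mathcal D_L$ as soon as $\lambda_1\ge1-\delta/(8L^2)$. Two-sided bounds on $D^2u_i$ appear as hypotheses in the statistical theory of barycenters; see for instance \cite{LPRS}.
\end{remark}

A second kind of free boundary occurs when an inverse map $T_i^{-1}$ is discontinuous, so that two pieces of $\p K$ are sent to one hypersurface inside $\Om_i$.

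\begin{theorem}\label{thm3}
Let the data be of order $m\ge0$. Let $x^+,x^-$ be jump points glued by $T_1$, and assume that neither is involved in any other gluing. Then $i)$ and $ii)$ of Theorem \ref{thm1} hold near $x^\pm$, and the $T_i$ are $C^{m+1,\alpha}$ there. Moreover, $T_1$ maps both pieces of $\p K$ onto a hypersurface $\Sigma\subset\Om_1$ of class $C^{m+2,\alpha}$.
\end{theorem}

\begin{remark}
We do not prove that every, or almost every, point of $\p K$ is a jump point for general data. Nor do we treat longer chains of glued points.
\end{remark}

The strategy comes from the work of Chen and Liu \cite{CL} on optimal partial transport. They compare the problem with a limit in which the free boundary is flat, use a reflection to obtain a smooth model, and transfer its regularity by iteration. They also use that the normal of an interface is a difference of two gradients, as we do for Theorem \ref{thm3}; see also \cite{KM,CL2}. Their iteration, like those in \cite{DF,CF}, relies on the comparison principle. We use instead an $L^2$ excess, as Goldman and Otto \cite{GO} and Miura and Otto \cite{MO} do for two marginals, together with the classical compactness method for elliptic systems \cite{G}. The main new tool is a Caccioppoli inequality, derived from the obstacle condition, which controls each marginal regardless of its weight.

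Section \ref{S2} collects basic facts. In Section \ref{S3} we classify the blow-ups at a jump point. Section \ref{S4} contains the perturbation argument and the proof of Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{S5} and \ref{S6}.

\section{Preliminaries and notations}\label{S2}

We write $\av{a_i}=\sum_i\lambda_ia_i$. Coordinates carry upper indices, and from now on $H=\{z\in\R^n:z^n>0\}$.

The existence of convex functions satisfying \eqref{obst} is \cite[Proposition 3.8]{AC}. At $x\in K$ the convex function $\av{u_i}$ is touched from above by $|\cdot|^2/2$. Hence each $u_i$ is differentiable at $x$, and
\begin{equation}\label{C11}
\av{T_i(x)}=x,\qquad 0\le u_i(x+h)-u_i(x)-T_i(x)\cdot h\le\frac{|h|^2}{2\lambda_i}\quad\forall h\in\R^n.
\end{equation}
In particular $T_i$ is continuous on $K$, and $T_i(K)=\ol\Om_i$. The Legendre transform $v_i=u_i^*$ satisfies $(Dv_i)_\#\mu_i=\rho$ and
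\begin{equation}\label{dual}
v_i(y)=\max_{x\in K}\,(x\cdot y-u_i(x)),\qquad y\in\ol\Om_i.
\end{equation}
The maximum is attained exactly on $T_i^{-1}(y)$. Replacing $u_i$ by a smaller function that agrees with it on $K$, we may assume
\begin{equation}\label{minext}
u_i(x)=\max_{y\in\ol\Om_i}\,(x\cdot y-v_i(y)),\qquad x\in\R^n.
\end{equation}
By \eqref{obst} and Young's inequality,
\begin{equation}\label{Fpos}
\av{v_i(y_i)}-\tfrac12|\av{y_i}|^2\ge0\quad\text{for all }y_i\in\ol\Om_i,
\end{equation}
with equality on the support of the plan $(T_1,\dots,T_N)_\#\rho$.

Translating each $\mu_i$ by a vector $b_i$ translates $\rho$ by $\av{b_i}$. So, when studying a point $x_0\in K$, we may assume
\begin{equation}\label{norm}
x_0=0,\qquad T_i(0)=0,\qquad u_i(0)=0.
\end{equation}

A \emph{chart} of $\ol\Om_i$ at $y\in\p\Om_i$ is a diffeomorphism $\Psi$ from a neighbourhood of $0$ in $\ol H$ onto a neighbourhood of $y$ in $\ol\Om_i$, with $\Psi(0)=y$. Writing $\p\Om_i$ as a graph, one obtains charts as smooth as $\p\Om_i$, with $D\Psi(0)$ any prescribed invertible matrix taking $H$ onto the tangent half-space. At interior points we use affine charts defined on a ball.

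\section{Blow-ups at a jump point}\label{S3}

Let $x_0$ be a jump point. We assume \eqref{norm}, and rotate so that the half-space in \eqref{jump} is $H$. Let $\mathcal T_i$ be $\R^n$ if $0\in\Om_i$, and the closed tangent half-space of $\Om_i$ at $0$ otherwise. Constants in this section may depend on the weights.

\begin{lemma}\label{blow}
Every sequence $r_k\to0$ has a subsequence along which
\begin{equation}\label{blowlim}
u_i^k(x):=r_k^{-2}u_i(r_kx)\longrightarrow\max_{z\in\ol H}\big(x\cdot A_iz-\tfrac12z\cdot A_iz\big)
\end{equation}
locally uniformly. The matrices $A_i$ are symmetric and positive definite, and
\[
\av{A_i}=I,\qquad f_i(0)\det A_i=\rho_0,\qquad A_iH\subset\mathcal T_i.
\]
\end{lemma}

\begin{proof}
By \eqref{C11}, a subsequence of $u_i^k$ converges to a convex function $u_i^\infty$, and $\av{u_i^\infty}\le|x|^2/2$. If $x^k\in K/r_k$ and $x^k\to x$, then equality holds at $x$, so $u_i^\infty$ is differentiable there and $Du_i^k(x^k)\to Du_i^\infty(x)$. By \eqref{jump}, every $x\in\ol H$ is such a limit. Thus $0\le D^2u_i^\infty\le\lambda_i^{-1}I$ in $H$.

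Fix $i$, and write $u=u_i^\infty$, $v=u^*$. Since $v_i(y)\ge\lambda_i|y|^2/2$, the maximisers in \eqref{minext} satisfy $|y|\le2|x|/\lambda_i$. It follows that all subgradients of $u$ lie in $\mathcal T_i$. So $\mathcal C:=\operatorname{int}\{v<\infty\}$ is a convex subset of $\mathcal T_i$.

\emph{Step 1. $Du$ is a bi-Lipschitz map from $\ol H$ onto $\ol{\mathcal C}$, and $\det D^2u=\rho_0/f_i(0)$ in $H$.}

Passing to the limit in $(T_i)_\#\rho=\mu_i$ gives $(Du)_\#(\rho_0\chi_H)\le f_i(0)\,dy$. By the area formula, $\det D^2u\ge\rho_0/f_i(0)$ a.e.\ in $H$. Together with the upper bound on $D^2u$, this makes $u$ uniformly convex on $\ol H$. Hence $Du$ is bi-Lipschitz on $\ol H$, and the open set $Du(H)$ lies in $\mathcal C$.

The conjugates $(u_i^k)^*$ converge to $v$ locally uniformly in $\mathcal C$ \cite[Theorems 7.17 and 11.34]{RW}, so their gradients converge a.e.\ there. From $(Dv_i)_\#\mu_i=\rho$ we get $(Dv)_\#(f_i(0)\chi_{\mathcal C})\le\rho_0\chi_H$. This gives the opposite inequality for $\det D^2u$. It also shows that a.e.\ point of $\mathcal C$ belongs to $Du(H)$. As $Du(\ol H)$ is closed, it equals $\ol{\mathcal C}$.

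\emph{Step 2. $\mathcal C$ is a half-space.}

By invariance of domain, $0=Du(0)\in\p\mathcal C$. So there is a unit vector $e$ with $e\cdot Du\ge0$ in $\ol H$. The function $u$ is smooth in $H$ by the interior regularity theory \cite{F}, and both $e\cdot Du$ and $x^n$ solve the uniformly elliptic equation $u^{jl}\p_{jl}h=0$. Put
\[
t=\inf_H\frac{e\cdot Du}{x^n},\qquad h=e\cdot Du-tx^n\ge0.
\]
The Harnack inequality and Hopf's barrier \cite{GT} give $h(x)\ge cR^{-1}h(Re_n)\,x^n$ in $H\cap B_R$, with $c$ independent of $R$. By the definition of $t$, this forces $h(Re_n)/R\to0$ as $R\to\infty$.

Let $\bar u$ be a subsequential limit of $R^{-2}u(R\,\cdot)$ on $\ol H$ as $R\to\infty$. By the Harnack inequality, $e\cdot D\bar u=tx^n$. Since $\bar u$ is uniformly convex, $t>0$ and $e^n>0$. The bi-Lipschitz map $D\bar u$ sends $H$ onto an open and relatively closed subset of $\{e\cdot y>0\}$, hence onto this half-space. On the other hand, its image lies in $\ol{\mathcal C}$, because $R^{-1}\ol{\mathcal C}\subset\ol{\mathcal C}$ for $R\ge1$. Therefore $\mathcal C=\{e\cdot y>0\}$.

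\emph{Step 3. Reflection.}

By Steps 1 and 2, $e\cdot Du=0$ on $\p H$. In the coordinates $x=(x',0)+se$ this reads $\p_su=0$ on $\{s=0\}$. The even extension in $s$ is a convex $C^{1,1}$ function on $\R^n$ with constant positive Hessian determinant. By the J\"orgens--Calabi--Pogorelov theorem \cite{F}, it is quadratic.

Thus $u=\frac12x\cdot A_ix$ on $\ol H$ and $\mathcal C=A_iH$. So $v=\frac12y\cdot A_i^{-1}y$ on $\ol{\mathcal C}$ and $v=+\infty$ elsewhere, which gives \eqref{blowlim}. Finally, $\av{A_i}=I$ because $\av{u_i^\infty}=|x|^2/2$ on $H$.
\end{proof}

\begin{corollary}\label{loc}
Along the subsequence of Lemma \ref{blow}, and for each $R>0$,
\begin{equation}\label{affine}
\dist(x,H)+|T_i(x)-A_ix|=o(r_k)\quad\text{uniformly for }x\in K\cap B_{Rr_k}.
\end{equation}
There is $C$ such that $|x|\le C|T_i(x)|$ for all $x\in K$ near $0$. If $0$ is not glued to another point by $T_i$, this holds for all $x\in K$; in that case $0\in\p\Om_i$ and $A_i\ol H=\mathcal T_i$.
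\end{corollary}

\begin{proof}
For $x\notin\ol H$, the limit in \eqref{blowlim} is strictly less than $\frac12x\cdot A_ix$, so $\av{u_i^\infty}(x)<|x|^2/2$. Hence every limit of points of $K/r_k$ lies in $\ol H$, and \eqref{affine} follows.

If $x^k\in K$, $x^k\to0$ and $|T_i(x^k)|=o(|x^k|)$, then \eqref{affine} with $r_k=|x^k|$ is a contradiction. In the unglued case the inequality extends to $K$ by compactness. Since $T_i(K)=\ol\Om_i$, \eqref{affine} then gives $\mathcal T_i\subset A_i\ol H$.
\end{proof}

\section{$C^{1,\alpha}$ and higher order regularities}\label{S4}

We first describe a local version of the problem which is preserved by rescaling. In the \emph{interior case}, $D_r=\ol B_r$. In the \emph{boundary case}, $D_r=\ol B_r\cap\ol H$. A direction is \emph{tangential} if it is parallel to $\p H$; in the interior case all directions are called tangential.

\begin{definition}
A \emph{configuration} consists of Lipschitz maps $\Phi_i:D_4\to\R^n$ with $\Phi_i(0)=0$, Lipschitz functions $\psi_i$ on $D_4$, densities $g_i$, and a finite measure $\gamma$ on $D_4^N$, subject to the conditions below. Let $B_i$ be the mean value of $D\Phi_i$ over $D_4$. For $z=(z_1,\dots,z_N)$ put
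\[
B=\av{B_i},\qquad X(z)=\av{\Phi_i(z_i)},\qquad \xi(z)=B^{-1}X(z).
\]
\begin{itemize}
\item[(C1)] $F(z):=\av{\psi_i(z_i)}-\frac12|X(z)|^2\ge0$ on $D_4^N$, and $F=0$ on $\supp\gamma$.
\item[(C2)] The $i$-th marginal of $\gamma$ equals $g_i\,dz$ on $D_3$.
\item[(C3)] $d_i:=|z_i-\xi(z)|\le1/4$ on $\supp\gamma$, for all $i$.
\end{itemize}
Write $B^TB_i=S_i+E_i$, with $S_i$ symmetric and $E_i$ skew, and set $\varphi_i(z)=\psi_i(z)-\frac12z\cdot S_iz$. The configuration is \emph{bounded by $\Lambda$} if $|B_i|\le\Lambda$ and $S_i\ge\Lambda^{-1}I$ for all $i$. It is \emph{$\eps$-flat} if, for all $i$,
\[
\|\varphi_i\|_{L^2(D_3)}\le\eps,\qquad|E_i|\le\eps,\qquad\|g_i-1\|_{L^\infty(D_3)}\le\eps.
\]
Its \emph{oscillation} $\omega$ is the largest of the numbers $\|D\Phi_i-B_i\|_{L^\infty(D_4)}$ and $\operatorname{osc}_{D_3}g_i$.
\end{definition}

Note that $\av{S_i}=B^TB$ and $\av{E_i}=0$. In \S\S\ref{s41}--\ref{s43}, constants depend only on $n,\alpha,\Lambda$, and \emph{never on $N$ or the weights}.

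\begin{proposition}\label{epsreg}
There are $\eps_1,C>0$ such that the following holds. Let a configuration be bounded by $\Lambda$ and $\eps$-flat, with $[D\Phi_i]_\alpha,[g_i]_\alpha\le\eps\le\eps_1$ for all $i$. Then $\supp\gamma\cap\{z_1\in D_{1/4}\}$ is a graph $z_i=Z_i(z_1)$, and
\[
\|Z_i-\id\|_{C^{1,\alpha}(D_{1/4})}\le C\eps.
\]
In the boundary case, $Z_i$ maps $D_{1/4}\cap\p H$ into $\p H$.
\end{proposition}

We shall use \emph{changes of frame}. Let $r>0$, and let $L_i$ be invertible affine maps with $L_i(D_4)\subset D_3$. In the boundary case we require that they all preserve $H$, or else that they all map $\ol B_4$ into $D_3$, in which case the new configuration is an interior one. Put $b_i=\Phi_i(L_i(0))$ and $b=\av{b_i}$, choose constants with $\av{c_i}=0$, and define
\begin{equation}\label{frame}
\Phi_i'=\frac{\Phi_i\circ L_i-b_i}{r},\qquad
\psi_i'=\frac{\psi_i\circ L_i-b\cdot(\Phi_i\circ L_i-b_i)-\frac12|b|^2+c_i}{r^2}.
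\end{equation}
Then $F'(z')=r^{-2}F(L_1z_1',\dots,L_Nz_N')$. Let $\gamma'$ be a constant multiple of the image of $\gamma$ under $z_i'=L_i^{-1}z_i$, restricted to $D_4^N$.

Set $\xi'=(rB')^{-1}(X(z)-b)$. Suppose that $|z_j'-\xi'|\le1/4$ for all $j$, whenever $z\in\supp\gamma$ has some $z_i'\in D_4$. Then the new data form a configuration, and no point with some $z_i'\in D_3$ is lost in the restriction.

The same formulas apply to the original problem, with $\Phi_i=\id$, $\psi_i=v_i$ and rescaled charts as the $L_i$. In that case (C1) is \eqref{Fpos}.

\subsection{Smoothness of the linear limit}\label{s41}

Let $\mathcal Z$ be the set of quadruples $q=(w,S,k,\kappa)$, where $\|w\|_{H^1(D_1)}\le C_0$, $S$ is symmetric with $\Lambda^{-1}I\le S\le\Lambda^2I$, $k$ is skew with $|k|\le1$, and $|\kappa|\le1$. Here $C_0$ is the constant of Lemma \ref{cacc} below. With the $L^2$ distance on $w$, $\mathcal Z$ is a compact metric space. Set
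\[
V_q=-S^{-1}(Dw+kz),\qquad\ell_q(\zeta)=\int_{D_1}(\kappa\zeta-V_q\cdot D\zeta)\,dz,\quad\zeta\in C_c^\infty(B_1).
\]
For fixed $\zeta$, the number $\ell_q(\zeta)$ depends continuously on $q$.

\begin{lemma}\label{lin}
Let $\mathcal Y\subset\mathcal Z$ be closed, and let $\pi$ be a probability measure on $\mathcal Y$. Assume that $\int w_q\,d\pi(q)=0$ and that $\ell_q$ is independent of $q\in\mathcal Y$. Then $\|w_q\|_{C^3(D_{1/2})}\le C$ for all $q\in\mathcal Y$. Moreover, $\dv V_q+\kappa_q$ is independent of $q$ in $D_{1/2}$, and in the boundary case so is $V_q^n$ on $D_{1/2}\cap\p H$.
\end{lemma}

\begin{proof}
Let $W_q$ be a difference quotient of $w_q$ in a tangential direction $e$. The functional
\[
\zeta\mapsto\int S_q^{-1}(DW_q+k_qe)\cdot D\zeta
\]
is independent of $q$. Test it with $\eta^2W_q$, where $\eta$ is a cut-off function, and integrate in $\pi$. The result is zero because $\int W_q\,d\pi=0$. Hence $\int\|\eta DW_q\|_{L^2}^2\,d\pi\le C$, and $\|\eta DW_{q_0}\|_{L^2}\le C$ for some $q_0$.

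For arbitrary $q\in\mathcal Y$, equate the functionals of $q$ and $q_0$ at $\eta^2W_q$. This gives $\|\eta DW_q\|_{L^2}\le C$. Repeating the argument, all tangential derivatives of $w_q$ are bounded in $H^1(D_{2/3})$, uniformly in $q$.

In the interior of $D_1$, the distribution $\varrho=S_q^{-1}:D^2w_q-\kappa_q$ is independent of $q$. Write this as $m_q\p_{nn}w_q=\varrho+h_q$, where $m_q=(S_q^{-1})^{nn}$ and $h_q$ involves at most one normal derivative. Dividing by $m_q$ and integrating in $\pi$, we find
\[
\varrho\int m_q^{-1}\,d\pi=-\int m_q^{-1}h_q\,d\pi.
\]
So $\varrho$, and then $\p_{nn}w_q$, is controlled by the family $h_q$. Induction on the number of normal derivatives bounds $w_q$ in every $H^l(D_{2/3})$. The last assertions follow by integrating by parts.
\end{proof}

\subsection{Closeness to the limit}\label{s42}

Put $e_i(z)=B^T\Phi_i(z)-S_iz$, so that $e_i(0)=0$ and $De_i=E_i+O(\omega)$. For $\xi\in\R^n$ and $z\in D_4$, define
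\begin{equation}\label{G}
\begin{aligned}
G_i(\xi,z)&=\psi_i(z)-B\xi\cdot\Phi_i(z)+\tfrac12\xi\cdot S_i\xi\\
&=\tau_i(z)+\tfrac12(z-\xi)\cdot S_i(z-\xi)+(z-\xi)\cdot e_i(z),
\end{aligned}
\end{equation}
where $\tau_i(z)=\varphi_i(z)-z\cdot e_i(z)=\varphi_i(z)+O(\omega)$. Since
\[
\av{G_i(\xi,z_i)}=F(z)+\tfrac12|X(z)-B\xi|^2\geq0,
\]
we have $\av{\tau_i}\ge0$ on $D_4$. Also, for $z\in\supp\gamma$ and $\xi=\xi(z)$,
\begin{equation}\label{min}
\av{G_i(\xi,z_i)}=0,\qquad G_i(\xi,z_i)=\min_{D_4}G_i(\xi,\cdot).
\end{equation}
By (C2) and Rademacher's theorem, for $\gamma$-a.e.\ $z$ with $z_i\in D_3$,
\begin{equation}\label{foc}
D\varphi_i(z_i)=S_i(\xi-z_i)+De_i(z_i)^T\xi.
\end{equation}

The first consequence is a criterion for flatness.

\begin{lemma}\label{start}
Let a configuration be bounded by $\Lambda$. Suppose that $\omega$, $|E_i|$, $\|g_i-1\|_{L^\infty(D_3)}$ and $\sup_{\supp\gamma}d_i$ are all at most $\eps\le1/2$. After adding constants of zero average to the $\psi_i$, the configuration is $C\eps$-flat.
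\end{lemma}

\begin{proof}
By \eqref{foc}, $\varphi_i=\varphi_i(0)+O(\eps)$ on $D_3$. The first identity in \eqref{min}, at a point with $z_1=0$, gives $\av{\varphi_i(0)}=O(\eps)$. Add $\av{\varphi_j(0)}-\varphi_i(0)$ to $\psi_i$.
\end{proof}

The next lemma is the key estimate.

\begin{lemma}\label{cacc}
Let a configuration be bounded by $\Lambda$ and $\eps$-flat, with $\omega\le\eps\le1/2$. Then, for every $i$,
\begin{gather}
d_i\le C\eps^{1/(n+2)}\quad\text{on }\supp\gamma\cap\{|\xi|\le5/2\},\label{sup}\\
\int_{\{|\xi|\le3/2\}}d_i^2\,d\gamma\le C\eps^2,\qquad\|\varphi_i\|_{H^1(D_1)}\le C_0\eps.\label{L2}
\end{gather}
Let $q_i=(\varphi_i/\eps,S_i,E_i/\eps,\kappa_i)\in\mathcal Z$, where $1+\eps\kappa_i$ is the mean of $g_i$ over $D_3$. Then, for all $i,j$,
\begin{equation}\label{approx}
\begin{gathered}
\|\av{\varphi_i/\eps}\|_{L^1(D_1)}\le C(\eps+\omega/\eps),\\
|\ell_{q_i}(\zeta)-\ell_{q_j}(\zeta)|\le C\|\zeta\|_{C^2}(\eps+\omega/\eps).
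\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{foc}, $\varphi_i$ is $C$-Lipschitz on $D_3$. Interpolating with the $L^2$ bound, we get $|\varphi_i|\le C\eps^{2/(n+2)}$ there.

If $z\in\supp\gamma$ and $|\xi|\le5/2$, all the $z_i$ lie in $D_3$. The first identity in \eqref{min} then gives $\av{d_i^2}\le C\eps^{2/(n+2)}$. Choose $j$ with $d_j^2\le\av{d_i^2}$. The inequality $G_i(\xi,z_i)\le G_i(\xi,z_j)$ now yields \eqref{sup} for every $i$.

Take $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $\ol B_{3/2}$. Set $\chi=\eta^{n+2}$ and $I_j=\int\chi(\xi)d_j^2\,d\gamma$. The difference $\chi(\xi)-\chi(z_j)$ vanishes unless $|\xi|\le9/4$. In that case, by \eqref{sup},
\[
|\chi(\xi)-\chi(z_j)|\le C\big(\eta(\xi)^{n+1}d_j+d_j^{n+2}\big)\le C\big(\chi(\xi)^{1/2}d_j+\eps\big).
\]
Since $\|\tau_i\|_{L^2(D_3)}\le C\eps$ and $|g_j-1|\le\eps$, (C2) gives, for all $i,j$,
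\[
\int\chi(\xi)\tau_i(z_j)\,d\gamma=\int_{D_3}\chi\tau_i\,dz+O\big(\eps^2+\eps I_j^{1/2}\big).
\]
Inserting this in \eqref{G} and using $|e_i|\le C\eps$, we obtain
\begin{equation}\label{two}
cI_j-C\eps^2\le\int\chi(\xi)G_i(\xi,z_j)\,d\gamma-\int_{D_3}\chi\tau_i\,dz\le CI_j+C\eps^2.
\end{equation}
Take $j=i$ and average over $i$. By \eqref{min},
\[
c\av{I_i}+\int_{D_3}\chi\av{\tau_i}\,dz\le C\eps^2,
\]
and both terms on the left are nonnegative. This proves the first bound in \eqref{approx}.

It also provides an index $j$ with $I_j\le C\eps^2$. For arbitrary $i$, integrate $G_i(\xi,z_i)\le G_i(\xi,z_j)$ against $\chi(\xi)\,d\gamma$ and apply \eqref{two} to both sides. The terms $\int\chi\tau_i$ cancel, leaving $I_i\le C\eps^2$. Together with \eqref{foc}, this proves \eqref{L2}.

Finally, \eqref{foc} and $E_i^T=-E_i$ give $z_i-\xi=\eps V_{q_i}(z_i)+O(\omega+\eps d_i)$. Expanding $\zeta(\xi)$ about $z_i$ and using \eqref{L2}, we find
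\[
\int\zeta(\xi)\,d\gamma=\int_{D_1}\zeta\,dz+\eps\,\ell_{q_i}(\zeta)+O\big(\|\zeta\|_{C^2}(\eps^2+\omega)\big).
\]
The left side does not depend on $i$, which proves the second bound in \eqref{approx}.
\end{proof}

\subsection{Perturbation estimates}\label{s43}

\begin{lemma}\label{step}
There are $\theta\in(0,1/10]$ and $\sigma,\eps_0,C>0$ such that the following holds. Let a configuration be bounded by $\Lambda$ and $\eps$-flat, with $\eps\le\eps_0$ and $\omega\le\sigma\eps$. Then there are affine maps $\hat L_i$, with $\hat L_1=\id$ and $|\hat L_i-\id|\le C\eps$ on $B_1$, such that a change of frame with $r=\theta$ and $L_i(z)=\hat L_i(\theta z)$ gives a $\theta^\alpha\eps$-flat configuration of the same type. Moreover, $|B_i'-B_i|\le C\eps$.
\end{lemma}

\begin{proof}
The number $\theta$ will be fixed in terms of the constant of Lemma \ref{lin}. It suffices to consider a sequence of configurations with $\eps\to0$ and $\omega/\eps\to0$, and to prove the conclusion eventually along a subsequence. The number $N$ and the weights may vary along the sequence. All $o(1)$ terms below are uniform in $i$.

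Along a subsequence, the finite sets $\{q_i\}\subset\mathcal Z$ converge in the Hausdorff distance to a closed set $\mathcal Y$, and the measures $\sum\lambda_i\delta_{q_i}$ converge to a probability measure $\pi$ on $\mathcal Y$. By \eqref{approx}, Lemma \ref{lin} applies to $\mathcal Y$ and $\pi$.

Write $w_i=\varphi_i/\eps$ and $k_i=E_i/\eps$. Let $\bar q_i\in\mathcal Y$ be a point nearest to $q_i$. Let $P_i$ be the second order Taylor polynomial of $w_{\bar q_i}$ at $0$, and let $a_i$ be the first order Taylor polynomial of $V_{\bar q_i}$. The functions $\av{w_{\bar q_i}}$ tend to zero in $L^1$ and are bounded in $C^3(D_{1/2})$. Since $\av{k_i}=0$, we therefore have, coefficientwise,
\begin{equation}\label{taylor}
S_ia_i(z)=-DP_i(z)-k_iz+o(1),\qquad\av{P_i}=o(1),\qquad\av{S_ia_i}=o(1).
\end{equation}
Write $a_1(z)=\beta+\Gamma z$ and $(a_i-a_1)(z)=\beta_i+\Gamma_iz$, and define
\[
\hat L_i(z)=z+\eps(\beta_i+\Gamma_iz).
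\]
By Lemma \ref{lin}, $\operatorname{tr}\Gamma_i=\kappa_1-\kappa_i+o(1)$, and in the boundary case $\hat L_i$ preserves $H$. Normalising $\gamma'$ suitably, the new densities are
\[
g_i'=\frac{(g_i\circ L_i)\det(I+\eps\Gamma_i)}{1+\eps\kappa_1}=1+o(\eps).
\]

Next, $B_i'=B_i(I+\eps\Gamma_i)+o(\eps)$ and $b_i=\eps B_i\beta_i+o(\eps)$. The last relation in \eqref{taylor}, together with $B^TB_i=S_i+O(\eps)$ and $\av{S_i}=B^TB$, gives
\[
B'=B(I-\eps\Gamma)+o(\eps),\qquad b=-\eps B\beta+o(\eps).
\]
The first relation in \eqref{taylor} reads
\[
S_i(\beta_i+\beta)=-DP_i(0)+o(1),\qquad S_i(\Gamma_i+\Gamma)=-D^2P_i-k_i+o(1).
\]
Let $M_i$ be the symmetric matrix $D^2P_i+S_i\Gamma+\Gamma^TS_i$. Then
\[
(B')^TB_i'=S_i+\eps(k_i-\Gamma^TS_i+S_i\Gamma_i)+o(\eps)=S_i-\eps M_i+o(\eps).
\]
Thus $E_i'=o(\eps)$ and $S_i'=S_i-\eps M_i+o(\eps)$.

Choose $c_i=\eps(\av{P_j(0)}-P_i(0))$ in \eqref{frame}. For $z\in D_{3\theta}$,
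\begin{align*}
\theta^2\psi_i'(z/\theta)&=\tfrac12z\cdot S_iz+\eps z\cdot S_i(\beta_i+\beta+\Gamma_iz)+\eps w_i(\hat L_iz)+c_i+o(\eps)\\
&=\tfrac12z\cdot(S_i-\eps M_i)z+\eps\big(w_i(\hat L_iz)-P_i(z)\big)+o(\eps).
\end{align*}
Since $\|w_i-w_{\bar q_i}\|_{L^2(D_1)}\to0$ and $|w_{\bar q_i}-P_i|\le C|z|^3$, it follows that
\[
\|\varphi_i'\|_{L^2(D_3)}\le C\theta\eps+o(\eps).
\]
We fix $\theta$ so that $C\theta\le\theta^\alpha/2$.

Finally, $\theta z_i'=z_i+O(\eps)$ and $\theta\xi'=\xi+O(\eps)$. So \eqref{sup} gives $|z_i'-\xi'|\le1/4$ for small $\eps$, and the new data form a configuration.
\end{proof}

We now iterate, using the constants of Lemma \ref{step} for $2\Lambda$. Start from an $\eps$-flat configuration with $\eps$ small, and put $\eps_k=\theta^{k\alpha}\eps$. The matrices $B_i$ change in total by at most $C\sum\eps_k\le C\eps$. Hence the iteration continues as long as the oscillation of the $k$-th configuration satisfies
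\begin{equation}\label{osc}
\omega_k\le\sigma\eps_k.
\end{equation}
The $k$-th frame has the form $z\mapsto\hat L_i^k(\theta^kz)$, where $\hat L_1^k=\id$ and $|D\hat L_i^k-I|\le C\eps$. If \eqref{osc} holds up to step $k$, then (C3) and \eqref{L2} for the $k$-th configuration give the following on the set $\Xi_k=\supp\gamma\cap\{z_1\in D_{\theta^k}\}$:
\begin{gather}
|z_i-\hat L_i^k(z_1)|\le\theta^k,\qquad\operatorname{diam}X(\Xi_k)\le C\theta^k,\label{it1}\\
\int_{\Xi_k}|z_i-\hat L_i^k(z_1)|^2\,d\gamma\le C\eps^2\theta^{k(n+2+2\alpha)}.\label{it2}
\end{gather}

We also need to move the centre. Let $\omega\leq\eps$, $z^0\in D_1$ and $r\le1/4$. In the boundary case assume that $z^0\in\p H$ or $\ol B_{4r}(z^0)\subset D_2$. Take $L_i(z)=z^0+rz$ and $c_i=\frac12|Bz^0|^2-\frac12z^0\cdot S_iz^0$ in \eqref{frame}. Then $b=Bz^0+O(\eps)$, $B_i'=B_i+O(\eps)$, and
\[
\varphi_i'(z)=r^{-2}\big(\varphi_i(z^0+rz)+O(\eps)\big).
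\]
By \eqref{sup}, if $\eps$ is small depending on $r$, we obtain a $C(r)\eps$-flat configuration. We call this \emph{recentring} at $z^0$.

\begin{proof}[Proof of Proposition \ref{epsreg}]
The H\"older bounds give $\omega_k\le C\theta^{k\alpha}\eps$. After multiplying $\eps$ by a fixed constant, \eqref{osc} therefore holds for all $k$. The same is true after recentring with $r=1/4$ at any $z^0\in D_{1/4}$ in the interior case, and at any $z^0\in D_{1/4}\cap\p H$ in the boundary case.

It remains to consider, in the boundary case, a point $z^0\in D_{1/4}$ at height $h>0$. Recentre at its projection onto $\p H$ with $r=1/4$, and iterate $k$ times, where $\theta^{k+1}<4h\le\theta^k$. In the resulting configuration, $z^0$ becomes a point of $D_1$ at height greater than $\theta$. Recentre there with $r=\theta/4$. We obtain an interior configuration which is $C\eps_k$-flat and has H\"older seminorms at most $C\eps_k$, so the iteration continues.

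By \eqref{it1}, at most one point of $\supp\gamma$ lies over each $z_1\in D_{1/4}$. By (C2) there is one. The resulting maps $Z_i$ have closed graphs, so they are continuous. They send $\p H$ into $\p H$ because the maps $\hat L_i^k$ do. By \eqref{it2}, for every $z^0\in D_{1/4}$ and $0<s\le1$,
\[
\inf_{L\text{ affine}}\int_{D_{1/4}\cap B_s(z^0)}|Z_i-L|^2\,dz\le C\eps^2s^{n+2+2\alpha}.
\]
Here we use the frames centred at the projection of $z^0$ when $s\gtrsim h$, and \eqref{L2} when $s\gtrsim1$. Also $\|Z_i-\id\|_{L^2}\le C\eps$ by \eqref{L2}. Campanato's characterisation of $C^{1,\alpha}$ \cite{Ca} completes the proof.
\end{proof}

\subsection{Higher order regularity}\label{s44}

In this subsection, constants may depend on $N$ and the weights.

\begin{proposition}\label{high}
Suppose that, near $x_0$, $K$ is a closed $C^{1,\alpha}$ domain and each $T_i$ is a $C^{1,\alpha}$ diffeomorphism from $K$ onto a neighbourhood of $T_i(x_0)$ in a closed $C^{m+1,\alpha}$ domain. Suppose also that $T_i$ pushes this part of $\rho$ to a positive $C^{m,\alpha}$ density. Then $\p K$ and $T_i$ are $C^{m+1,\alpha}$, and $\rho$ is $C^{m,\alpha}$, near $x_0$.
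\end{proposition}

\begin{proof}
We treat $x_0\in\p K$; the interior case is the same, with all directions tangential. Assume \eqref{norm}, with $H$ tangent to $K$ at $0$. The matrices $A_i=DT_i(0)$ are symmetric and positive definite, and $\av{A_i}=I$.

Choose $C^{m+1,\alpha}$ charts $\Phi_i$ of the target domains with $D\Phi_i(0)=A_i$. Let $g_i\in C^{m,\alpha}$ be the densities in these charts. Put
\[
Z_i=\Phi_i^{-1}\circ T_i\circ T_1^{-1}\circ\Phi_1,\qquad Y_i=\Phi_i\circ Z_i,\qquad X=\av{Y_i}.
\]
Then $Z_1=\id$, $DZ_i(0)=I$, $Z_i^n=0$ on $\p H$, and
\begin{equation}\label{sys}
g_i(Z_i)\det DZ_i=g_1,\qquad DX^TDY_i\ \text{ is symmetric}.
\end{equation}
This system has the form $\mathcal E(\mathbf a,DZ)=0$, with $\mathcal E$ polynomial and $\mathbf a=(g_i(Z_i),D\Phi_i(Z_i))_i$. Up to constant factors, its linearisation in $DZ$ at the origin acts on fields $V=(V_i)$ with $V_1=0$ by
\[
\mathcal LV=(\dv V_i,\ \curl W_i)_i,\qquad W_i=A_i(V_i-U),\quad U=\av{A_jV_j}.
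\]
Note that $\av{W_i}=0$.

\emph{Claim.} If $V\in C^{1,\alpha}(\ol H)$ is supported in $B_{1/2}$ and $V_i^n=0$ on $\p H$, then $\|V\|_{C^{1,\alpha}}\le C\|\mathcal LV\|_{C^\alpha}$.

Fix $l<n$ and put $w_i=W_i^l$. Then $\av{w_i}=0$ and $Dw_i=\p_lW_i+h_i$, where $h_i$ consists of components of $\curl W_i$. For test functions with $\av{\zeta_i}=0$, not required to vanish on $\p H$,
\[
\Big\langle\int_HA_i^{-1}(Dw_i-h_i)\cdot D\zeta_i\Big\rangle=\Big\langle\int_H\p_lV_i\cdot D\zeta_i\Big\rangle=\Big\langle\int_H(\dv V_i)\,\p_l\zeta_i\Big\rangle.
\]
This is a strongly elliptic system in divergence form, with constant coefficients and the natural boundary condition. The energy estimate and the classical Schauder--Campanato estimate give $\|Dw\|_{C^\alpha}\le C\|\mathcal LV\|_{C^\alpha}$. (The latter follows by the comparison argument of \cite[Chapter III]{G} from the estimate for homogeneous solutions in Lemma \ref{lin}.) Since $V_i=A_i^{-1}W_i-A_1^{-1}W_1$, all tangential derivatives of $V$ obey the same bound.

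The expression for $\mathcal LV$ then controls $\p_nV_i^n$ and $\p_nW_i^l$ for $l<n$. These quantities determine $\p_nV$. Indeed, if a constant vector $V$ has $V_i^n=0$ and $W_i^l=0$ for all $i$ and all $l<n$, then
\[
\av{(V_i-U)\cdot A_i(V_i-U)}=\av{V_i\cdot W_i}=0,
\]
so $V_i=U=V_1=0$. The claim follows.

The last observation shows that the first equations in \eqref{sys}, together with the $(l,n)$ entries of the symmetry conditions, can be solved for $\p_nZ$ by the implicit function theorem. Here we take $i\geq2$ and $l<n$, which gives $(N-1)n$ equations. Thus, near $0$,
\begin{equation}\label{normal}
\p_nZ=\mathcal N(\mathbf a,\p'Z),
\end{equation}
where $\mathcal N$ is smooth and $\p'$ denotes tangential derivatives.

Suppose now that $Z\in C^{j,\alpha}$ with $1\le j\le m$, so that $\mathbf a\in C^{j,\alpha}$. Let $V$ be a tangential difference quotient of $(\p')^{j-1}(Z-\id)$. It is bounded in $C^\alpha$, and $V_i^n=0$ on $\p H$. By \eqref{sys}, it solves a linear first order system whose coefficients and right side are bounded in $C^\alpha$. Near $0$, the coefficients are uniformly close to those of $\mathcal L$.

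Apply the claim to $\eta V$, with $\eta$ a cut-off function of small support. Absorb the top order error and interpolate the term $\|D(\eta V)\|_{L^\infty}$. We find that $\eta V$ is bounded in $C^{1,\alpha}$, so $(\p')^jZ\in C^{1,\alpha}$. By \eqref{normal} and induction on the number of normal derivatives, $Z\in C^{j+1,\alpha}$.

Hence $Z$ and $X$ are $C^{m+1,\alpha}$. Since $X$ parametrises $K$, $T_i\circ X=Y_i$ and $\rho(X)\det DX=g_1$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{s45}

Assume \eqref{norm}, and take $r_k$ and $A_i$ from Lemma \ref{blow}. By Corollary \ref{loc}, $0\in\p\Om_i$ and $A_iH$ is the tangent half-space. Choose charts $\Psi_i$ with $D\Psi_i(0)=A_i$, and apply \eqref{frame} to the original problem with $r=r_k$ and $L_i(z)=\Psi_i(r_kz)$.

Suppose $x\in K$ and $T_i(x)\in L_i(D_4)$ for some $i$. Then $|x|\le Cr_k$ by Corollary \ref{loc}. So \eqref{affine} gives $L_j^{-1}(T_j(x))=x/r_k+o(1)$ for all $j$. Also $B_i\to A_i$ and $B\to I$. Hence, for large $k$, we obtain boundary configurations with a fixed bound $\Lambda$, in which $d_i\to0$ and $E_i\to0$.

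Because $f_i(0)\det A_i=\rho_0$, the normalised densities tend to $1$. The H\"older seminorms of $D\Phi_i$ and $g_i$ are $O(r_k^\alpha)$. By Lemma \ref{start}, Proposition \ref{epsreg} applies for some large $k$.

The map $z\mapsto\av{L_i(Z_i(z))}$ is $C^{1,\alpha}$ on $D_{1/4}$, with differential close to $r_kI$. By \eqref{C11} and the continuity of the $T_i$, it parametrises a neighbourhood of $0$ in $K$. In this parametrisation $T_i$ becomes $L_i\circ Z_i$. This proves $i)$ and $iii)$ for $m=0$, and $ii)$ follows from $\rho=f_1(T_1)\det DT_1$. For $m\geq1$, apply Proposition \ref{high} at every point of this neighbourhood. \qed

\section{Global regularity for small variance}\label{S5}

The class $\mathcal D_L$ is compact for weak convergence. If $\mu^k\to\mu$ in $\mathcal D_L$, then the domains converge in the Hausdorff distance. Using their radial functions, one finds diffeomorphisms $\Theta^k:\ol\Om\to\ol\Om{}^k$ which are bounded in $C^{1,\alpha}$, tend to $\id$ in $C^1$, and satisfy $f^k\circ\Theta^k\to f$ uniformly.

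Fix $\mu_*=f_*\,dy\in\mathcal D_L$, with domain $\Om_*$. For $\mu\in\mathcal D_L$ with domain $\Om$, let $U_\mu$ be the Brenier potential from $\mu_*$ to $\mu$, extended to $\R^n$ as in \eqref{minext}. We use the following theorem of Collins and Tong \cite[Theorem 1.2]{CT}: \emph{the Brenier potential between positive $C^\alpha$ densities on bounded convex $C^{1,\alpha}$ domains is $C^{2,\alpha}$ up to the boundary.}

Applied in both directions, it shows that $DU_\mu:\ol\Om_*\to\ol\Om$ is a $C^{1,\alpha}$ diffeomorphism. The dual potential is strictly convex on $\ol\Om$, so $U_\mu\in C^1(\R^n)$.

We shall also use the following stability property, which is a consequence of the Arzel\`a--Ascoli theorem and the uniqueness of optimal maps. Let $\mu^k\to\mu$ in $\mathcal D_L$, and let $\nu^k\to\mu_*$ with supports in $\ol B_L$. Then the potentials from $\nu^k$ to $\mu^k$, extended as in \eqref{minext}, converge locally uniformly to $U_\mu$, up to constants. Since $U_\mu\in C^1$, their subgradients converge locally uniformly to $DU_\mu$.

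\begin{lemma}\label{stab}
Consider a sequence of barycenter problems with data in $\mathcal D_L$, in which $N$ and the weights may vary. Let $\Theta_i:\ol\Om_*\to\ol\Om_i$ be diffeomorphisms which, with their inverses, are uniformly bounded in $C^{1,\alpha}$. Assume that, along the sequence and uniformly in $i$:
\begin{itemize}
\item[(a)] $\av{D\Theta_j}^TD\Theta_i$ is uniformly within $o(1)$ of a symmetric matrix $\ge cI$, for a fixed $c>0$;
\item[(b)] $f_i(\Theta_i)|\det D\Theta_i|\to f_*$ uniformly;
\item[(c)] $\Theta_i^{-1}\circ T_i-\Theta_1^{-1}\circ T_1\to0$ uniformly on $K$.
\end{itemize}
Then eventually $\Theta_i^{-1}\circ T_i=Z_i\circ\Theta_1^{-1}\circ T_1$ on $K$, where the $Z_i$ are diffeomorphisms of $\ol\Om_*$ which are uniformly bounded in $C^{1,\alpha}$ and tend to $\id$ in $C^1$, uniformly in $i$.
\end{lemma}

\begin{proof}
Let $\Psi$ be a chart at a point of $\ol\Om_*$, with $D\Psi(0)$ orthogonal. Apply \eqref{frame} with $L_i(z)=\Theta_i(\Psi(rz))$, for a fixed small $r$. The oscillation and the H\"older seminorms are $O(r^\alpha)$. By (a) and (b), $E_i$ and the normalised $g_i-1$ are $O(r^\alpha)+o(1)$, and the bound $\Lambda$ is independent of $r$. By (c), $z_i-z_j=o(1)$ on the support, so $d_i=O(r^\alpha)+o(1)$.

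Fix $r$ small enough. Then Lemma \ref{start} and Proposition \ref{epsreg} eventually apply. Finitely many such charts cover $\ol\Om_*$, which gives the maps $Z_i$ and their $C^{1,\alpha}$ bounds. By (c) and interpolation, $Z_i\to\id$ in $C^1$. Since $\Om_*$ is convex, $Z_i$ is injective. It is onto because $T_i(K)=\ol\Om_i$.
\end{proof}

\begin{corollary}\label{unif}
The maps $DU_\mu|_{\ol\Om_*}$ and their inverses are bounded in $C^{1,\alpha}$, uniformly for $\mu\in\mathcal D_L$.
\end{corollary}

\begin{proof}
By compactness, it suffices to prove the bound along a sequence $\mu^k\to\mu$. Consider the barycenter of $\mu_*$ and $\mu^k$ with equal weights, for which $T_2=DU_{\mu^k}\circ T_1$. Take $\Theta_1=\id$ and $\Theta_2=\Theta^k\circ DU_\mu$.

With $A=D^2U_\mu$, the matrices in (a) tend to $\frac12(I+A)$ and $\frac12(I+A)A$, which are symmetric and positive definite. Condition (b) is the Monge--Amp\`ere equation in the limit, and (c) is the stability property. Lemma \ref{stab} gives $DU_{\mu^k}=\Theta_2\circ Z_2$, with the required bounds.
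\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If the first assertion fails, there is a sequence of problems for which it fails with $\delta=1/k$ and $C=k$. After relabelling, $\av{W_2^2(\mu_i,\mu_1)}\to0$. Along a subsequence, $\mu_1\to\mu_*\in\mathcal D_L$. By the minimality of $\rho$ and the triangle inequality,
\[
W_2(\rho,\mu_1)\le2\av{W_2^2(\mu_i,\mu_1)}^{1/2},
\]
so $\rho\to\mu_*$.

We apply Lemma \ref{stab} with $\Theta_i=DU_{\mu_i}$, which is admissible by Corollary \ref{unif}. Condition (b) holds with equality. Since
\[
\av{\|\Theta_i-\id\|_{L^2(\mu_*)}^2}=\av{W_2^2(\mu_i,\mu_*)}\to0,
\]
interpolation gives $\av{\Theta_i}\to\id$ in $C^1$. This proves (a).

For (c), note that the Hausdorff distance from $\Om$ to $\Om_*$ is a continuous function on $\mathcal D_L$ vanishing at $\mu_*$. So its average over the $\Om_i$ tends to zero. By \eqref{C11} and the convexity of $\Om_*$,
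\[
\dist(x,\Om_*)\le\av{\dist(T_i(x),\Om_*)}\to0\quad\text{uniformly for }x\in K.
\]
Now choose, for each problem of the sequence, any index $i$ and any point $x\in K$. Along a subsequence, $\mu_i\to\mu$ and $x\to x_*\in\ol\Om_*$. By the stability property, both $T_i(x)$ and $\Theta_i(x_*)$ tend to $DU_\mu(x_*)$. Hence $\Theta_i^{-1}(T_i(x))-x\to0$, uniformly in $i$ and $x$, and (c) follows.

Let $Z_i$ be given by Lemma \ref{stab}, and put $X=\av{\Theta_i\circ Z_i}$. This map is bounded in $C^{1,\alpha}(\ol\Om_*)$ and tends to $\id$ in $C^1$. So it is eventually a diffeomorphism onto its image, which is $K$ by \eqref{C11}. Moreover,
\[
\rho=X_\#\mu_*,\qquad T_i=\Theta_i\circ Z_i\circ X^{-1}.
\]
All the estimates of the theorem therefore hold with a constant independent of $k$, a contradiction. The last assertion follows from Proposition \ref{high}.
\end{proof}

\section{Application to glued free boundaries}\label{S6}

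In Theorem \ref{thm3}, the role of $\p\Om_1$ is taken by an unknown interface $\Sigma$, which at first is only Lipschitz. We run the iteration on its two sides simultaneously. Each step then supplies the flatness of $\Sigma$ needed for the next one.

\begin{proof}[Proof of Theorem \ref{thm3}]
Choose coordinates in which $T_1(x^\pm)=0$ and $x^+-x^-$ is a positive multiple of $e_n$. Let $H^\pm$ be the half-spaces in \eqref{jump} at $x^\pm$. Let $A_i^\pm$ be given by Lemma \ref{blow}, along a common sequence of radii $r\to0$.

\emph{Step 1. The interface.}

By monotonicity, $(x-x^-)\cdot T_1(x)\ge0$ for all $x\in K$. Blowing up at $x^+$ gives $A_1^+H^+=H$. In the same way, $A_1^-H^-=-H$. Both half-spaces lie in $\mathcal T_1$, so $0\in\Om_1$.

For a small $\delta>0$, put
\[
K^\pm=K\cap\ol B_\delta(x^\pm),\qquad v^\pm(y)=\max_{x\in K^\pm}(x\cdot y-u_1(x)).
\]
Since $T_1^{-1}(0)=\{x^+,x^-\}$, \eqref{dual} shows that $v_1=\max\{v^+,v^-\}$ near $0$, and that the subgradients of $v^\pm$ tend to $x^\pm$ as $y\to0$. Hence, near $0$,
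\[
\Sigma:=\{v^+=v^-\}=\{y^n=p(y')\},
\]
where $p$ is Lipschitz and $\|Dp\|_{L^\infty(B_s)}\to0$ as $s\to0$. Near $0$, the map $T_1$ pushes $\rho|_{K^\pm}$ to the restriction of $\mu_1$ to $\Om^\pm=\{\pm(y^n-p(y'))>0\}$. Each $y\in\Sigma$ has preimages $X^\pm(y)\in K^\pm$.

For any choice of these preimages, and any $y,\tilde y\in\Sigma$, monotonicity gives
\begin{equation}\label{mono}
(X^+(y)-X^-(\tilde y))\cdot(\tilde y-y)\le0\le(X^+(\tilde y)-X^-(y))\cdot(\tilde y-y).
\end{equation}
Suppose that, over some ball in the variable $y'$, all the $X^+(y)$ lie in a set of diameter $s$, and so do all the $X^-(y)$. Then \eqref{mono} shows that $Dp$ has oscillation at most $Cs$ on that ball.

\emph{Step 2. $\Sigma$ is $C^{1,1}$.}

Let $J^+=I$, and let $J^-$ be the reflection in $\p H$. Use the Lipschitz charts
\[
\Psi_1^\pm(z)=(z',\,p(z')\pm z^n)
\]
for $\ol\Om{}^\pm$. For $i\ge2$, use $C^{1,\alpha}$ charts of $\ol\Om_i$ at $T_i(x^\pm)$ with differential $A_i^\pm(A_1^\pm)^{-1}J^\pm$. These exist by Corollary \ref{loc}.

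Rescale by $r$, and argue as in \S\ref{s45} with $\rho|_{K^\pm}$ in place of $\rho$. We obtain two boundary configurations with a fixed bound $\Lambda$, whose flatness and oscillation tend to zero with $r$.

Fix $\eps$ small enough for the iteration of \S\ref{s43}. Recentre both configurations, with factor $1/4$, at the same point $z^0\in D_{1/4}\cap\p H$. For small $r$, both are $\eps$-flat and satisfy \eqref{osc} with $k=0$.

Suppose \eqref{osc} holds on both sides up to step $k$. By \eqref{it1}, the preimages $X^\pm(y)$ lie in sets of diameter $Cr\theta^k$ when $y'$ is within $r\theta^k/4$ of the centre. By Step 1, $Dp$ has oscillation at most $Cr\theta^k$ on this ball. Since $4\theta\le1$, this ball contains the range of $y'$ at step $k+1$. The other charts have $C^\alpha$ differentials, and all densities are $C^\alpha$ because $|\det D\Psi_1^\pm|=1$. Hence, on both sides,
\[
\omega_{k+1}\le Cr\theta^k+C(r\theta^k)^\alpha\le\sigma\eps\,\theta^{(k+1)\alpha},
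\]
provided $r$ is small, independently of $k$ and $z^0$.

So \eqref{osc} holds for all $k$. The oscillation bound for $Dp$ then holds at all small scales and all centres near $0$, which means that $p\in C^{1,1}$ near $0$.

\emph{Step 3. Bootstrap.}

The charts $\Psi_1^\pm$ are now $C^{1,\alpha}$. The argument of \S\ref{s45}, with $\Om^\pm$ in place of $\Om_1$, shows that $\p K$ and the $T_i$ are $C^{1,\alpha}$ near $x^\pm$, and that $\rho$ is positive and $C^\alpha$ there. In particular, the maps $X^\pm$ are single valued. By \eqref{mono}, $X^+-X^-$ is normal to $\Sigma$.

Suppose that $\p K$ and the $T_i$ are $C^{j+1,\alpha}$ near $x^\pm$, for some $0\le j\le m$. Then the normal of $\Sigma$ is $C^{j+1,\alpha}$, so $\Sigma\in C^{j+2,\alpha}$. If $j<m$, Proposition \ref{high} applies on each side and raises $j$ by one. Induction on $j$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

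\bibitem{AC} M. Agueh and G. Carlier, \emph{Barycenters in the Wasserstein space}, SIAM J. Math. Anal. 43 (2011), 904--924.

\bibitem{BFR} C. Brizzi, G. Friesecke and T. Ried, \emph{$p$-Wasserstein barycenters}, arXiv:2405.09381.

\bibitem{BP} C. Brizzi and L. Portinale, \emph{On the $q$-integrability of $p$-Wasserstein barycenters}, arXiv:2602.18293.

\bibitem{C96} L. A. Caffarelli, \emph{Boundary regularity of maps with convex potentials II}, Ann. of Math. 144 (1996), 453--496.

\bibitem{Ca} S. Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa 18 (1964), 137--160.

\bibitem{CEK} G. Carlier, K. Eichinger and A. Kroshnin, \emph{Entropic-Wasserstein barycenters: PDE characterization, regularity and CLT}, SIAM J. Math. Anal. 53 (2021); arXiv:2012.10701.

\bibitem{CF} S. Chen and A. Figalli, \emph{Boundary $\eps$-regularity in optimal transportation}, Adv. Math. 273 (2015), 540--567.

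\bibitem{CL} S. Chen and J. Liu, \emph{Regularity of free boundaries in optimal transportation}, arXiv preprint, 2019.

\bibitem{CL2} S. Chen and J. Liu, \emph{Regularity of singular set in optimal transportation}, Invent. Math. (2025).

\bibitem{CLW} S. Chen, J. Liu and X.-J. Wang, \emph{Global regularity for the Monge--Amp\`ere equation with natural boundary condition}, Ann. of Math. 194 (2021), 745--793.

\bibitem{CT} T. C. Collins and F. Tong, \emph{Boundary regularity of optimal transport maps on convex domains}, Acta Math., to appear; arXiv:2507.05395.

\bibitem{DF} G. De Philippis and A. Figalli, \emph{Partial regularity for optimal transport maps}, Publ. Math. IH\'ES 121 (2015), 81--112.

\bibitem{F} A. Figalli, \emph{The Monge--Amp\`ere equation and its applications}, EMS, 2017.

\bibitem{GS} W. Gangbo and A. \'Swi\k{e}ch, \emph{Optimal maps for the multidimensional Monge--Kantorovich problem}, Comm. Pure Appl. Math. 51 (1998), 23--45.

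\bibitem{G} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton Univ. Press, 1983.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{GO} M. Goldman and F. Otto, \emph{A variational proof of partial regularity for optimal transportation maps}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 1209--1233.

\bibitem{KP} Y.-H. Kim and B. Pass, \emph{Wasserstein barycenters over Riemannian manifolds}, Adv. Math. 307 (2017), 640--683.

\bibitem{KM} J. Kitagawa and R. J. McCann, \emph{Free discontinuities in optimal transport}, Arch. Ration. Mech. Anal. 232 (2019), 1505--1541.

\bibitem{LPRS} T. Le Gouic, Q. Paris, P. Rigollet and A. J. Stromme, \emph{Fast convergence of empirical barycenters in Alexandrov spaces and the Wasserstein space}, J. Eur. Math. Soc. 25 (2023), 2229--2250.

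\bibitem{MO} T. Miura and F. Otto, \emph{Sharp boundary $\eps$-regularity of optimal transport maps}, Adv. Math. 381 (2021), 107603.

\bibitem{RW} R. T. Rockafellar and R. J.-B. Wets, \emph{Variational analysis}, Springer, 1998.

\bibitem{SW} F. Santambrogio and X.-J. Wang, \emph{Convexity of the support of the displacement interpolation: counterexamples}, Appl. Math. Lett. 58 (2016), 152--158.

\bibitem{ZM} M. Zobel and A. Munk, \emph{Structure preservation of $2$-Wasserstein barycenters on the real line with applications to log-concave distributions}, arXiv:2611.30633.

\end{thebibliography}

\end{document}
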